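# One test per play: a short proof of the must and may theorems for concurrent strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Winskel characterised the must preorder on concurrent strategies by traces of stopping configurations, and the may preorder by finite traces. We give a short proof of both theorems from the definitions. To each play $\alpha$ we attach one explicit test, which a strategy fails exactly when $\alpha$ is a trace of one of its stopping configurations. This replaces the original diagonalisation against a second strategy, and covers a case that the original construction misses.

## 1. Known results and what is new

Concurrent strategies on event structures are due to Rideau and Winskel [7], and stopping configurations to Castellan, Hayman, Lasson and Winskel [4]. Castellan, Clairambault and Winskel [3, §10] characterised the resulting testing preorders as follows. The definitions are recalled in Section 2.

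**Theorem 1 (must).** *Let $(\sigma_1,M_1)$ and $(\sigma_2,M_2)$ be stopping strategies in a game $A$, with every member of $M_1$ countable. The following are equivalent.*

1. *For every test $\tau$, if $(\sigma_2,M_2)$ must pass $\tau$, then $(\sigma_1,M_1)$ must pass $\tau$.*
2. *Every trace of a member of $M_1$ is a trace of a member of $M_2$.*

**Theorem 2 (may).** *Let $\sigma_1$ and $\sigma_2$ be strategies in a game $A$. The following are equivalent.*

1. *For every test $\tau$, if $\sigma_1$ may pass $\tau$, then $\sigma_2$ may pass $\tau$.*
2. *Every finite trace of $\sigma_1$ is a trace of $\sigma_2$.*

These statements include those of [3]. There, games are assumed race-free, which we never use. For Theorem 1 they are also assumed consistent-countable, which makes every configuration countable. May testing does not involve stopping configurations.

The proof in [3] is the only one I know. The recent characterisations of the asynchronous must preorder [1, 2] concern labelled transition systems and do not treat stopping strategies.

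To prove (1) ⇒ (2) in Theorem 1, [3] takes a trace of $M_1$ that is not a trace of $M_2$. For every member of $M_2$ with the same moves, it finds and chooses a causal link that the trace violates. It then assembles the reversed links into a test.

The new result here is that the second strategy and these choices are unnecessary.

**Theorem 3 (characteristic tests).** *For every finite or infinite play $\alpha$ of a game $A$, there is a test $\tau_\alpha$ such that, for all stopping strategies $(\sigma,M)$ in $A$,*
$$(\sigma,M)\text{ fails }\tau_\alpha\iff \alpha\text{ is a trace of a member of }M.$$

The proof rests on two facts. Anything that interacts with $\tau_\alpha$ respects the order of $\alpha$ (Lemma 5), and $\tau_\alpha$ can stop unsuccessfully in only one configuration (Lemma 6). The first fact also gives the may theorem.

**Credit.** Using one test per observation is the classical method of De Nicola and Hennessy [5], also followed in [1, 2]. From [3] I take two devices: deadlocking a strategy by a reversed causal link, and cancelling a success by a neutral event. The easy implications (2) ⇒ (1) are argued as in [3]. Lemma 5 is a causal relative of the saturation condition of Ghica and Murawski [6]. No result of these papers is assumed.

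## 2. Definitions

This section only recalls the setting of [3].

**Event structures.** A partial order is *finitary* if each set $[e]=\{e':e'\le e\}$ is finite. An *event structure* is a finitary partial order with a nonempty family of finite *consistent* sets. The family contains the singletons and is closed under subsets and down-closure. A *configuration* is a down-closed set, possibly infinite, whose finite subsets are consistent. We write $e\lessdot e'$ if $e<e'$ with nothing in between.

Events are positive, negative or neutral. A *map* is a polarity-preserving function that sends configurations to configurations and is injective on each configuration. A configuration is *$+$-maximal* if every strictly larger configuration contains a new negative event.

**Games and strategies.** A *game* $A$ is an event structure with no neutral events. Its positive events are *Player moves*, written $p$. Its negative events are *Opponent moves*, written $o$. These names always refer to the polarity in $A$.

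A *strategy* in $A$ is a map $\sigma:S\to A$ with two properties.

- *Receptivity.* If $x$ is a finite configuration, and a finite configuration $y$ extends $\sigma x$ by negative events only, then exactly one configuration $x'\supseteq x$ has $\sigma x'=y$.
- *Innocence.* If $s\lessdot s'$, and $s$ is positive or $s'$ is negative, then $\sigma s\lessdot\sigma s'$.

A *stopping strategy* $(\sigma,M)$ is a strategy together with an arbitrary set $M$ of configurations of $S$.

**Tests.** A *test* is a receptive and innocent map $\tau:T\to A^\perp\parallel N\parallel\{\checkmark\}$. Here $A^\perp$ is $A$ with polarities reversed, $N$ has only neutral events, $\checkmark$ is positive, and $\parallel$ is independent juxtaposition. So the negative events of a test are those over Player moves. Events over $\checkmark$ are *success events*, and a configuration containing one is *successful*.

**Traces.** Let $x$ be a configuration of a strategy or a test. Write $|x|$ for the set of moves of $A$ in its image, and $\le_x$ for the causal order of $x$ transported to $|x|$. A *trace* of $x$ is a sequence of length at most $\omega$ that lists each element of $|x|$ once and respects $\le_x$. A trace of a strategy is a trace of one of its configurations. It is always a *play*, that is, a sequence of distinct moves whose finite prefixes form configurations of $A$.

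**Passing tests.** A configuration $x$ of a strategy *meets* a configuration $w$ of a test if $|x|=|w|$ and $\le_x\cup\le_w$ generates a finitary partial order, the *joint order*.

- $\sigma$ *may pass* $\tau$ if some configuration of $\sigma$ meets a successful configuration of $\tau$.
- $(\sigma,M)$ *fails* $\tau$ if some $x\in M$ meets an unsuccessful $+$-maximal configuration of $\tau$. Otherwise it *must pass* $\tau$.

In the notation of [3], "$x$ meets $w$" says that $w_\downarrow\circledast x$ is defined. The order used there also includes the success event of $w$, if there is one. This makes no difference: a success event has finitely many predecessors in $T$ and, by innocence, no successors.

## 3. The tests of a play

Fix a play $\alpha=a_1a_2\cdots$, and let $X$ be its set of moves, a configuration of $A$. Define the *rank* by $r(a_i)=i$, and $r(a)=\infty$ for $a\notin X$. Prefixes of $\alpha$ are down-closed, so $r$ is monotone on $A$.

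We specify tests by events, arrows and forbidden finite sets. A *state* is a set of events that is closed under following arrows backwards and includes no forbidden set.

**Common part.** Start with the events of $A^\perp$. Draw an arrow $a\to b$ whenever $a\lessdot b$, and forbid the inconsistent finite sets. Then:

- add an arrow $p\to o$ whenever $p$ precedes $o$ in $\alpha$;
- forbid $\{o\}$ for each $o\notin X$.

**The must test $\tau_\alpha$.** Add a success event $\checkmark_p$ for each Player move $p$, and forbid any two of these together.

- If $p\notin X$, add an arrow $p\to\checkmark_p$.
- If $p\in X$, add a neutral event $n_p$ and an arrow $p\to n_p$, and forbid $\{n_p,\checkmark_p\}$.

Thus success is available whenever an unexpected Player move has arrived or an expected one is missing.

**The may test $\mu_\alpha$, for finite $\alpha$.** Add to the common part a single success event, with an arrow to it from each $p\in X$.

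In both cases, let $T$ consist of the events that occur in some state. Order them by paths of arrows, and call a finite set consistent if it lies in a state. Let $N$ consist of the neutral events, unordered and with all finite sets consistent. Send success events to $\checkmark$ and all other events to themselves.

**Lemma 4.** *This defines tests $\tau_\alpha$ and $\mu_\alpha$ whose configurations are the states. Every state $w$ with $|w|=X$ has $\alpha$ as a trace.*

*Proof.* The added events have no outgoing arrows and finitely many incoming ones. A backward path from a move $a$ descends in the finite set $[a]\subseteq A$ until it enters $X$. After that it stays in $X$ and strictly decreases the rank. So the arrows generate a finitary partial order, which $\alpha$ respects on $X$. Hence $T$ is an event structure, and its configurations are the states because forbidden sets are finite.

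The moves of a state form a configuration of $A$, and a state has at most one success event. So we have a map.

Every immediate dependency of $T$ is an arrow, and every added arrow goes from a negative event of $T$ to a non-negative one. This gives innocence.

No added arrow ends at a negative event, and no added forbidden set contains one. So Player moves can be adjoined to a state whenever $A$ allows it. The extension is unique, since at most one event lies over each move. This gives receptivity. ∎

## 4. The must theorem

**Lemma 5.** *Suppose a configuration $x$ of a strategy $\sigma$ meets a state $w$ of $\tau_\alpha$ or $\mu_\alpha$. Then $a\le_x b$ implies $r(a)\le r(b)$.*

*Proof.* As the order is finitary, it suffices to treat $a=\sigma s$ and $b=\sigma s'$ with $s\lessdot s'$ in $x$. If $a\lessdot b$ in $A$, use the monotonicity of $r$.

Otherwise, by innocence, $a$ is an Opponent move and $b$ is a Player move. Since $a\in w$, we have $a\in X$. If $r(b)<r(a)$, the test has an arrow $b\to a$. Then $a<_x b<_w a$, which is impossible because $x$ meets $w$. ∎

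**Lemma 6.** *The only unsuccessful $+$-maximal state of $\tau_\alpha$ is $W=X\cup\{n_p:p\in X\}$.*

*Proof.* The set $W$ is an unsuccessful state. The non-negative events outside it are of three kinds:

- the moves $o\notin X$, which are forbidden;
- the $\checkmark_p$ with $p\in X$, which are excluded by $n_p$;
- the $\checkmark_p$ with $p\notin X$, which require the new negative event $p$.

So $W$ is $+$-maximal.

Conversely, let $w$ be unsuccessful and $+$-maximal. Then no $\checkmark_p$ can be added to $w$. For $p\notin X$ this forces $p\notin w$. For $p\in X$ it forces $n_p\in w$, and hence $p\in w$. The Opponent moves of any state lie in $X$. So $w\subseteq W$, and the two have the same negative events. By $+$-maximality, $w=W$. ∎

**Proof of Theorem 3.** By Lemma 6, $(\sigma,M)$ fails $\tau_\alpha$ exactly when some $x\in M$ meets $W$.

If $x$ meets $W$, then $|x|=X$, and Lemma 5 says that $\alpha$ is a trace of $x$. If $\alpha$ is a trace of $x$, then $|x|=X$ and both $\le_x$ and $\le_W$ are contained in the finitary total order of $\alpha$. So $x$ meets $W$. ∎

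The easy implications use one general observation.

**Lemma 7.** *A countable configuration $x$ of a strategy meets a configuration $w$ of a test if and only if they have a common trace.*

*Proof.* A common trace is a finitary total order containing $\le_x$ and $\le_w$, so they meet.

Conversely, enumerate $|x|$ as $e_1,e_2,\dots$. At stage $k$, list the finitely many unlisted moves at or below $e_k$ in the joint order, respecting that order. The result is a common trace. ∎

**Proof of Theorem 1.** (1) ⇒ (2). Let $\alpha$ be a trace of a member of $M_1$. By Theorem 3, $(\sigma_1,M_1)$ fails $\tau_\alpha$. By (1), so does $(\sigma_2,M_2)$. By Theorem 3 again, $\alpha$ is a trace of a member of $M_2$.

(2) ⇒ (1). Suppose $x_1\in M_1$ meets an unsuccessful $+$-maximal configuration $w$ of a test $\tau$. By Lemma 7 they have a common trace. By (2), this is a trace of some $x_2\in M_2$. Then $x_2$ meets $w$, so $(\sigma_2,M_2)$ fails $\tau$. ∎

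## 5. The may theorem

**Proposition 8.** *For a finite play $\alpha$, a strategy $\sigma$ may pass $\mu_\alpha$ if and only if $\alpha$ is a trace of $\sigma$.*

*Proof.* A configuration with trace $\alpha$ meets the successful state $X\cup\{\checkmark\}$, by Lemmas 4 and 7.

Conversely, let $x$ meet a successful state. Then $|x|$ contains every Player move of $X$. By Lemma 5, the set $x'=\{s\in x:\sigma s\in X\}$ is down-closed, so it is a finite configuration. As $X\setminus\sigma x'$ consists of Opponent moves, receptivity gives $x''\supseteq x'$ with $\sigma x''=X$.

Let $s\lessdot s'$ in $x''$. If $s'\in x'$, then $r(\sigma s)\le r(\sigma s')$ by Lemma 5. Otherwise $s'$ is negative, and innocence gives the same inequality. So $\alpha$ is a trace of $x''$. ∎

**Proof of Theorem 2.** For (1) ⇒ (2), apply Proposition 8 to both strategies.

For (2) ⇒ (1), let a configuration $x_1$ of $\sigma_1$ meet a configuration $w$ containing a success event $t$. We may assume both are finite. Indeed, the moves below $t$ have a finite down-closure $Y$ in the joint order. Restrict $x_1$ to its events over $Y$, and restrict $w$ to the down-closure of $t$ and its events over $Y$. The results still meet.

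By Lemma 7, $x_1$ and $w$ have a common finite trace. By (2), it is a trace of a configuration of $\sigma_2$, which therefore meets $w$. ∎

## 6. Comparison with the original proof

The argument above removes three parts of the proof in [3].

1. **The diagonalisation.** There is no search for violated links, no choice function on $M_2$, and no separate analysis of the test against each of two strategies. The test is read off from the play.
2. **One of the two cancellation mechanisms.** The test in [3] also has a success event for each Opponent move of the play, in conflict with that move. Lemma 6 shows that $+$-maximality already does this job.
3. **The repetition for may testing.** In [3] the diagonalisation is carried out once for each theorem. Here Lemma 5 serves both.

We add one ingredient, the events $\checkmark_p$ for $p\notin X$. Something of this kind is necessary, because the test in the arXiv version of [3] does not always separate the two strategies.

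For example, let $A$ consist of two concurrent Player moves $p$ and $q$. Let $\sigma_1$ play only $p$, with $M_1=\{\{p\}\}$. Let $\sigma_2$ play both, with $M_2=\{\{p,q\}\}$. For the trace $\alpha=p$, the test of [3] has, in our notation, the events $p,q,n_p,\checkmark_p$. Its configuration $\{p,q,n_p\}$ is unsuccessful and $+$-maximal, so both strategies fail it.

The argument in [3] excludes the members of $M_2$ whose image equals $X$, but not those whose image strictly contains $X$. In $\tau_\alpha$, the move $q$ enables $\checkmark_q$, so $(\sigma_2,M_2)$ must pass, as required. The theorem of [3] is therefore correct as stated.
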